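\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\KK}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\RR}{\mathcal R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}

\theoremstyle{plain}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Approximate controllability of semilinear heat and wave equations by finitely many modes: a necessary and sufficient condition on the nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
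We consider semilinear heat and wave equations on a torus, controlled by a force acting on finitely many Fourier modes. The known global controllability results require a nonlinearity with a polynomial leading term. We remove this restriction and, for nonlinearities of at most exponential growth satisfying a mild one-sided condition, determine exactly when approximate controllability holds in a prescribed time. The threshold is logarithmic: for the nonlinearity $\log^\alpha(2+u^2)$, the equations are controllable if and only if $\alpha>1$. Below the threshold, a non-affine wave equation is still controllable in large time if the uncontrolled modes are oscillatory. This applies to the sine-Gordon equation in any dimension. The proof combines the Agrachev--Sarychev method with convex duality and a rescaling argument.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

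Let us consider the equations
\begin{align}
\p_t u-\Delta u+f(u)&=\eta(t,x),\label{heat}\\
\p_t^2 u-\Delta u+f(u)&=\eta(t,x)\label{wave}
\end{align}
on the torus $\T^d=\R^d/2\pi\Z^d$, $d\ge1$. Here $u$ is real-valued, $f\in C^\infty(\R)$, and the control $\eta$ takes values in
$$
E=E(\KK):=\operatorname{span}\{\cos\lag\ell,x\rag,\ \sin\lag\ell,x\rag:\ \ell\in\KK\}.
$$
The set $\KK\subset\Z^d$ is always finite, symmetric, and contains $0$. It is called a \emph{generator} if it generates the group $\Z^d$. The simplest example is $\KK=\{0,\pm e_1,\dots,\pm e_d\}$, for which $\dim E=2d+1$.

We fix an integer $k>d/2$ and use the phase space $X=H^k$ for \eqref{heat} and $X=H^k\times H^{k-1}$ for \eqref{wave}. An equation is \emph{approximately controllable at time $T$} if, for any $z_0,z_1\in X$ and $\e>0$, there is $\eta\in C^\infty([0,T],E)$ such that the solution issued from $z_0$ exists on $[0,T]$ and ends in the $\e$-neighbourhood of $z_1$. It is \emph{approximately controllable in large time} if the same is true with $T$ depending on $z_0,z_1$, and $\e$. Solutions of the uncontrolled equations are allowed to blow up.

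The linear parts of \eqref{heat} and \eqref{wave} do not couple the Fourier modes, so controllability can come only from $f$. The purpose of this paper is to find out which nonlinearities produce it. We work under the following condition.

\begin{description}
\item[(F)] We have $|f(y)|\le Ce^{C|y|}$, and on each of the half-lines $y\ge0$ and $y\le0$ the derivative $f'$ is bounded from above or from below.
\end{description}

It is satisfied by polynomials, by $e^y$ and $\sinh y$, and by all smooth globally Lipschitz functions. Let $P_\tau f=f*\gamma_\tau$, where $\gamma_\tau(y)=(4\pi\tau)^{-1/2}e^{-y^2/4\tau}$, and set
$$
[f]:=\sup_{\tau\ge1}\,\tau\,\|(P_\tau f)''\|_{L^\infty(\R)}\in[0,\infty].
$$
This seminorm vanishes on affine functions and is finite on bounded ones. If (F) holds and $[f]<\infty$, then
\begin{equation}\label{log}
f(y)=my+O(\log|y|)\quad\text{as }|y|\to\infty
\end{equation}
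for some number $m$, called the \emph{slope} of $f$ (see Section~\ref{S:flat}). The following theorem combines Theorems~\ref{T:A}--\ref{T:C}.

\begin{mtheorem}
Let $f$ satisfy Condition \textup{(F)}.
\begin{enumerate}
\item[\textup{(A)}] For any $T>0$, each of the equations \eqref{heat} and \eqref{wave} is approximately controllable at time $T$ if and only if $\KK$ is a generator and $[f]=\infty$.
\item[\textup{(B)}] Suppose that $[f]<\infty$ and $m+|\ell|^2\ne0$ for all $\ell\in\Z^d\setminus\KK$. Then \eqref{heat} is not approximately controllable in large time. Equation \eqref{wave} is approximately controllable in large time if and only if $\KK$ is a generator, $f$ is not affine, and $m+|\ell|^2>0$ for all $\ell\in\Z^d\setminus\KK$.
\end{enumerate}
\end{mtheorem}

Thus $2d+1$ scalar controls suffice, in any time, as soon as $f$ is not of the form \eqref{log}. This covers the Liouville and sinh-Gordon nonlinearities and all non-integer powers, including sublinear ones, with either sign. For $f(y)=\log^\alpha(2+y^2)$, controllability at time $T$ holds if and only if $\alpha>1$. The sine-Gordon equation is controllable in large time by $2d+1$ controls, but no finite set of modes controls it in a fixed time. These examples are discussed in Section~\ref{S:ex}. We do not treat nonlinearities of superexponential growth, nor the large-time problem in the resonant case $m+|\ell|^2=0$.

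\smallskip
Controllability by finitely many modes was first established by Agrachev and Sarychev \cite{AS05,AS06} for the 2D Navier--Stokes and Euler systems. Their method was extended by Shirikyan to the 3D Navier--Stokes system \cite{Sh06} and by Sarychev to the cubic Schr\"odinger equation \cite{Sa12}. The results closest to ours are the following. Glatt-Holtz, Herzog, and Mattingly \cite{GHM} develop a general theory for polynomial nonlinearities and apply it to a reaction--diffusion equation. Nersesyan \cite{Ne21} proves controllability of \eqref{heat} when $f$ is the sum of a monomial $cy^p$, with an integer $p\ge2$, and a term of lower order. Recently, Buffe, Duca, and Parada \cite{BDP} treated Schr\"odinger, Klein--Gordon, and parabolic equations with polynomial nonlinearities on compact manifolds. In these papers, new control directions are computed from a homogeneous leading term. We are not aware of earlier results for \eqref{heat} or \eqref{wave} in the absence of such a term, or of a necessary and sufficient condition on $f$. For controls localised in the physical space, the situation is reversed: Lipschitz nonlinearities are harmless \cite{FPZ}, while fast growth is an obstruction \cite{FZ}.

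\smallskip
Let us outline the proof. For $w\in H^k$, let
\begin{equation}\label{hull}
\CC(w):=\text{closed convex hull in $H^k$ of }\{\eta-f(w+\zeta):\ \eta,\zeta\in E\}.
\end{equation}
The extension and convexification principles of \cite{AS05,AS06,Sh06} suggest that any force in $\CC(w)$ can be imitated at the state $w$ by a rapidly oscillating control. Two things have to be proved.
\begin{description}
\item[Relaxation.] The flow of any locally Lipschitz selection of $\CC$ can be approximated by controlled solutions. The Lipschitz constants of the maps $w\mapsto f(w+\zeta)$ need not be bounded in $\zeta$, so the usual relaxation argument does not apply. We use an ordering argument in the spirit of \cite{Ma73,BB76}.
\item[Saturation.] If $[f]=\infty$, then $\CC(w)$ contains $-f(w)+E(\KK+\KK)$. We do not construct the new directions. By duality, one has to study the distributions $\varphi$ for which $\lag\varphi,f(w+\zeta)\rag$ is bounded from above in $\zeta\in E$. We rescale $f$ around the points and scales at which it is furthest from being affine, and turn this one-sided bound into an identity for the limiting function. The identity is then exploited as in the theory of approximation by ridge functions \cite{Cy89,LLPS}.
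\end{description}
When $[f]<\infty$, the set $\CC(w)$ is bounded modulo $E$ in a weak norm, which gives the obstruction. However, it still contains a force that cancels the nonlinearity. For the wave equation, one can then use the recurrence of the linear flow, as is classical in finite dimension \cite{Lo74}.

\subsection*{Notation}
$H^s$ is the Sobolev space of real functions on $\T^d$, with the norm $\|u\|_s^2=\sum_\ell(1+|\ell|^2)^s|\hat u_\ell|^2$. The measure of $\T^d$ is normalised. The pairing of $H^{-k}$ and $H^k$ is denoted by $\lag\cdot,\cdot\rag$, and $\varphi\perp F$ means that $\varphi$ vanishes on $F$. We write $J_T=[0,T]$, and $D_t$ stands for $\p_t$ in the case of \eqref{heat} and for $\p_t^2$ in the case of \eqref{wave}.

We set $\KK_j=\KK+\dots+\KK$ ($j$ terms). By polarisation, $E(\KK_j)$ is spanned by the powers $\zeta^j$, $\zeta\in E(\KK)$. If $\KK$ is a generator, then the sets $\KK_j$ increase to $\Z^d$.

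A \emph{kernel} is a probability density on $\R$ belonging to the Schwartz class. It is \emph{band-limited} if its Fourier transform has compact support. Such kernels exist: take the normalised square of the modulus of a function with Fourier transform in $C_c^\infty$.

\section{Preliminaries}

\subsection{Reachable sets}

Both equations can be written as
\begin{equation}\label{abs}
\dot z=Az+\iota\big(\eta-f(\pi z)\big).
\end{equation}
For \eqref{heat}, we have $z=\pi z=u$ and $\iota g=g$. For \eqref{wave}, we have $z=(u,\p_tu)$, $\pi z=u$, and $\iota g=(0,g)$. The maps $\pi:X\to H^k$ and $\iota:H^k\to X$ have norm at most $1$, and the semigroup $S(t)=e^{tA}$ satisfies $\|S(t)\|\le e^t$. Solutions are understood in the sense of the Duhamel formula.

By the Moser estimates \cite[Chapter~13]{Ta}, for any ball $B\subset H^k$ there are a compact interval $I$ and a constant $C$ such that
\begin{equation}\label{moser}
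\|g(w)\|_k\le C\|g\|_{C^k(I)},\qquad \|g(w)-g(w')\|_k\le C\|g\|_{C^{k+1}(I)}\|w-w'\|_k
\end{equation}
for $g\in C^\infty(\R)$ and $w,w'\in B$. Hence \eqref{abs} is locally well posed. The pairs $(z_0,\eta)\in X\times L^1(J_T,H^k)$ for which the solution exists on $J_T$ form an open set, on which the solution depends continuously on the data.

Let $\RR_T(z_0)$ be the closure of the set of states $z(T)$, where $z$ is a solution on $J_T$ with $z(0)=z_0$ and $\eta\in L^1(J_T,E)$. By continuity, smooth controls give the same closure, and so do piecewise constant ones. Let $\RR(z_0)$ be the closure of $\bigcup_{T>0}\RR_T(z_0)$. The two notions of controllability mean that $\RR_T(z_0)=X$, respectively $\RR(z_0)=X$, for all $z_0$.

\begin{lemma}\label{L:reach}
\textup{(i)} If $z_1\in\RR_t(z_0)$, then $\RR_s(z_1)\subset\RR_{t+s}(z_0)$. If $z_1\in\RR(z_0)$, then $\RR_s(z_1)\subset\RR(z_0)$.

\textup{(ii)} If $t_n\uparrow t$, $z_n\in\RR_{t_n}(z_0)$, and $z_n\to z$, then $z\in\RR_t(z_0)$.
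\end{lemma}
\begin{proof}
For (i), concatenate the controls and use continuity with respect to the initial state. For (ii), apply the zero control to $z_n$ during the time $t-t_n$. The resulting states belong to $\RR_t(z_0)$ and converge to $z$.
\end{proof}

\subsection{Nonlinearities with finite seminorm}\label{S:flat}

We call a function $g\in C^\infty(\R)$ \emph{flat} if
\begin{equation}\label{flat}
\|\p^jP_\tau g\|_{L^\infty}\le C_j(1+\tau)^{-j/2}\quad\text{for all }j\ge1,\ \tau\ge0 .
\end{equation}
A flat polynomial is constant. Since $\p_\tau P_\tau g=(P_\tau g)''$, a flat function satisfies $\|P_\tau g-g\|_{L^\infty}\le C\log(1+\tau)$. Taking $\tau=|y-y'|^2$ and using \eqref{flat} with $j=1$, we get
\begin{equation}\label{logmod}
|g(y)-g(y')|\le C\log(2+|y-y'|).
\end{equation}

\begin{lemma}\label{L:slope}
Let $g$ be a continuous function of at most exponential growth such that $[g]<\infty$. Then there is $m\in\R$ for which $P_2g-my$ is flat.
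\end{lemma}
\begin{proof}
For $\tau\ge2$ and $j\ge2$, we have $\p^jP_\tau g=(\p^{j-2}\gamma_{\tau/2})*(P_{\tau/2}g)''$, which is bounded by $C_j\tau^{-j/2}$. In particular, $\p_\tau(P_\tau g)'=O(\tau^{-3/2})$. Hence $(P_\tau g)'$ converges uniformly as $\tau\to\infty$, at the rate $\tau^{-1/2}$. The limit is a constant $m$, because $(P_\tau g)''\to0$.
\end{proof}

\begin{lemma}\label{L:F}
Let $f$ satisfy \textup{(F)}.
\begin{enumerate}
\item[\textup{(i)}] If $[f]<\infty$, then $f=my+g+b$, where $g=P_2f-my$ is flat and $b$ is bounded. In particular, \eqref{log} holds.
\item[\textup{(ii)}] If $f$ has polynomial growth and $[f]=\infty$, then $[f*\kappa]=\infty$ for any kernel $\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (i), put $\theta=\gamma_2$. In case (ii), assume that $[f*\kappa]<\infty$ and put $\theta=\kappa*\gamma_2$. In both cases $\theta>0$, and $f'*\theta$ is bounded by Lemma~\ref{L:slope}. We claim that
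\begin{equation}\label{BV}
\sup_{y\in\R}\int_y^{y+1}|f'|<\infty .
\end{equation}
Condition (F) implies that $\int_{-L}^L|f'|\le|f(L)|+|f(-L)|+C(1+L)$. Therefore $\int_{s<0}\theta(y-s)|f'(s)|\dd s$ is bounded for $y\ge0$. Suppose, for instance, that $f'\ge-K$ on $[0,\infty)$. Then $\int_{s>0}\theta(y-s)(f'(s)+K)\dd s$ is bounded for $y\ge0$, and its integrand is non-negative. This gives \eqref{BV} on $[0,\infty)$. The other sign and the other half-line are treated in the same way.

By \eqref{BV}, the difference between $f$ and its convolution with any kernel is bounded. This proves (i). In case (ii), it gives $[f]\le[f*\kappa]+[f-f*\kappa]<\infty$, a contradiction.
\end{proof}

\section{Approximate controllability of the heat and wave equations}

We now state our results. In the first one, Condition (F) can be replaced by the following hypothesis, which allows strongly oscillating nonlinearities.
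\begin{description}
\item[(P)] The function $f$ has polynomial growth, and $[f*\kappa]=\infty$ for some band-limited kernel $\kappa$.
\end{description}

\begin{theorem}\label{T:A}
Let $\KK$ be a generator. Assume that either \textup{(F)} holds and $[f]=\infty$, or \textup{(P)} holds. Then \eqref{heat} and \eqref{wave} are approximately controllable at any time $T>0$.
\end{theorem}

\begin{theorem}\label{T:B}
Let $\KK$ be a generator, and let $f$ be a non-affine function satisfying \textup{(F)} and $[f]<\infty$. If $m+|\ell|^2>0$ for all $\ell\notin\KK$, then \eqref{wave} is approximately controllable in large time.
\end{theorem}

\begin{theorem}\label{T:C}
If $\KK$ is not a generator or $f$ is affine, then neither equation is approximately controllable in large time. If \textup{(F)} holds and $[f]<\infty$, then the following is true for any $\KK$.
\begin{enumerate}
\item[\textup{(i)}] Neither equation is approximately controllable at any time $T$.
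\item[\textup{(ii)}] If $m+|\ell|^2<0$ for some $\ell\notin\KK$, then neither equation is approximately controllable in large time.
\item[\textup{(iii)}] If $m+|\ell|^2>0$ for all $\ell\notin\KK$, then \eqref{heat} is not approximately controllable in large time.
\end{enumerate}
\end{theorem}

These theorems have a consequence for randomly forced equations.

\begin{corollary}\label{C:supp}
Let $f$ be smooth and globally Lipschitz, and let $\eta=\dot W$, where $W$ is a non-degenerate Brownian motion in $E$. Let $Y=L^2$ for \eqref{heat} and $Y=H^1\times L^2$ for \eqref{wave}. The law of the solution at time $T>0$ has full support in $Y$ for every initial state if and only if $\KK$ is a generator and $[f]=\infty$.
\end{corollary}

Theorem~\ref{T:C} and Corollary~\ref{C:supp} are proved in Section~\ref{S:obs}. We derive Theorems~\ref{T:A} and~\ref{T:B} here from the next two results, which are established in Sections~\ref{S:relax} and~\ref{S:sat}. Recall that $\CC(w)$ is defined by \eqref{hull}.

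\begin{theorem}\label{T:relax}
Let $f\in C^\infty(\R)$ be arbitrary. Let $N:H^k\to H^k$ be Lipschitz on bounded sets and such that $N(w)\in\CC(w)$ for all $w\in H^k$. If $z$ is a solution on $J_T$ of
\begin{equation}\label{eqN}
\dot z=Az+\iota N(\pi z),
\end{equation}
then $z(T)\in\RR_T(z(0))$.
\end{theorem}

\begin{theorem}\label{T:sat}
Let $\KK$ be a generator, $w\in H^k$, and $\varphi\in H^{-k}$ with $\varphi\perp E$.
\begin{enumerate}
\item[\textup{(a)}] Let $f$ be as in Theorem~\ref{T:A}. If $\sup_{\zeta\in E}\lag\varphi,f(w+\zeta)\rag<\infty$, then $\varphi\perp E(\KK_2)$.
\item[\textup{(b)}] Let $f$ be as in Theorem~\ref{T:B}, and let $f_0=f-my$. If $\lag\varphi,f_0(w+\zeta)\rag\le0$ for all $\zeta\in E$, then $\varphi=0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:A}]
\emph{Step 1.} Let us show that $g-f(w)\in\CC(w)$ for any $g\in E(\KK_2)$ and $w\in H^k$. Otherwise, by the Hahn--Banach theorem, there is $\varphi\in H^{-k}$ such that
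$$
\lag\varphi,f(w)-g\rag>\sup_{\eta,\zeta\in E}\lag\varphi,f(w+\zeta)-\eta\rag .
$$
The supremum is finite, so $\varphi\perp E$, and Theorem~\ref{T:sat}(a) gives $\lag\varphi,g\rag=0$. Taking $\eta=\zeta=0$, we obtain a contradiction.

\smallskip
\emph{Step 2.} Apply Theorem~\ref{T:relax} to $N(w)=g-f(w)$ and use Lemma~\ref{L:reach}(i). We see that $\RR_T(z_0)$ contains the endpoint of any solution with a piecewise constant $E(\KK_2)$-valued control. Thus $\RR_T(z_0)$ does not change when $\KK$ is replaced by $\KK_2$. By iteration, it contains the endpoints of solutions with $E(\KK_j)$-valued controls, for any $j$.

\smallskip
\emph{Step 3.} Let $z_1\in X$ and $\e>0$. On each Fourier mode, the linear equation $\dot z=Az+\iota g$ is a controllable ordinary differential equation. Hence there is $g\in C(J_T,H^k)$ for which its solution issued from $z_0$ satisfies $\|z(T)-z_1\|_X<\e$. The function $z$ solves \eqref{abs} with $\eta=g+f(\pi z)\in C(J_T,H^k)$. The orthogonal projections of $\eta$ to $E(\KK_j)$ converge to $\eta$ in this space. By Step~2 and continuity, $z(T)\in\RR_T(z_0)$. As $\e$ is arbitrary, $z_1\in\RR_T(z_0)$.
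\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}]
Fix $z_0\in X$ and write $\RR=\RR(z_0)$. Let $L$ be the Fourier multiplier with symbol $m+|\ell|^2$ for $\ell\notin\KK$ and $1$ for $\ell\in\KK$. Let $S_0(t)$ be the group on $X$ defined by the equation $\p_t^2u+Lu=0$. This equation has the form \eqref{eqN} with the bounded operator $N_0=-\Delta-L$. Since $N_0w+mw\in E$, we have
\begin{equation}\label{hull0}
\CC(w)=N_0w+\overline{\operatorname{conv}}\,\{\eta-f_0(w+\zeta):\ \eta,\zeta\in E\}.
\end{equation}

\emph{Step 1.} We claim that $S_0(t)\RR\subset\RR$ for all $t\in\R$. The closed convex hull in \eqref{hull0} contains zero. Indeed, a functional separating it from zero would give $\varphi\perp E$ with $\lag\varphi,f_0(w+\zeta)\rag<0$ for all $\zeta\in E$, which contradicts Theorem~\ref{T:sat}(b). Hence $N_0w\in\CC(w)$, and the claim for $t\ge0$ follows from Theorem~\ref{T:relax} and Lemma~\ref{L:reach}(i).

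The symbol of $L$ is positive, so every orbit of $S_0$ is a uniformly convergent sum of periodic functions. It is therefore almost periodic, and lies in the closure of its positive half. Since $\RR$ is closed, the claim holds for all $t$.

\smallskip
\emph{Step 2.} Suppose that $\RR\ne X$. In a Hilbert space, the points that have a nearest point in a given non-empty closed set are dense \cite{Ed68}. Choose $q\notin\RR$ with a nearest point $z\in\RR$, and put $p=q-z\ne0$. Then
\begin{equation}\label{prox}
2(p,z'-z)_X\le\|z'-z\|_X^2\quad\text{for all }z'\in\RR .
\end{equation}
Fix $t\in\R$ and set $w=\pi S_0(t)z$. For $\eta,\zeta\in E$, let $\Psi_\delta$ be the local flow of \eqref{eqN} with $N(v)=N_0v+\eta-f_0(v+\zeta)$. By \eqref{hull0} and Theorem~\ref{T:relax}, it preserves $\RR$ for $\delta\ge0$. By Step~1 and the Duhamel formula,
$$
\RR\ni S_0(-t-\delta)\Psi_\delta S_0(t)z=z+\delta S_0(-t)\iota\big(\eta-f_0(w+\zeta)\big)+o(\delta).
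$$
Define $\varphi\in H^{-k}$ by $\lag\varphi,g\rag=-(p,S_0(-t)\iota g)_X$. Substituting the above point into \eqref{prox} and letting $\delta\to0^+$, we get $\lag\varphi,f_0(w+\zeta)-\eta\rag\le0$ for all $\eta,\zeta\in E$. By Theorem~\ref{T:sat}(b), $\varphi=0$.

Thus $p$ is orthogonal to $S_0(t)\iota g$ for all $t\in\R$ and $g\in H^k$. The span of these vectors contains all pairs of trigonometric polynomials, so $p=0$. This contradiction completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{T:relax}}\label{S:relax}

We begin with finite convex combinations. In this case, the argument is that of \cite{AS05,AS06,Sh06}.

\begin{lemma}\label{L:conv}
The conclusion of Theorem~\ref{T:relax} holds if
\begin{equation}\label{finite}
N(w)=\eta-\sum_{i=1}^p\alpha_if(w+\zeta^i),\qquad\eta,\zeta^i\in E,\quad\alpha_i\ge0,\quad\sum_{i=1}^p\alpha_i=1 .
\end{equation}
\end{lemma}
\begin{proof}
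Let $\zeta_n$ be the $T/n$-periodic step function that equals $\zeta^i$ during a fraction $\alpha_i$ of each period, and let $\chi_n^i$ be the indicator function of the corresponding set of times. Put
$$
r_n=f(\pi z+\zeta_n)-\sum_i\alpha_if(\pi z+\zeta^i)=\sum_i(\chi_n^i-\alpha_i)f(\pi z+\zeta^i).
$$
The function $\chi_n^i-\alpha_i$ has zero mean over each period, and $S(t-s)\iota f(\pi z(s)+\zeta^i)$ is uniformly continuous for $0\le s\le t\le T$. Hence
\begin{equation}\label{rn}
\sup_{t\in J_T}\Big\|\int_0^tS(t-s)\iota r_n(s)\dd s\Big\|_X\to0 .
\end{equation}
Modify $\zeta_n$ on a set of measure $1/n$ so that it belongs to $C_c^\infty((0,T),E)$ and remains bounded uniformly in $n$. With $r_n$ defined by the first expression above, \eqref{rn} still holds.

Let $z_n$ be the solution of $\dot z_n=Az_n+\iota(\eta-f(\pi z_n+\zeta_n))$ with $z_n(0)=z(0)$. The function $z$ solves the same equation with the additional term $\iota r_n$. By \eqref{moser}, \eqref{rn}, and the Gronwall inequality, $z_n$ exists on $J_T$ for large $n$ and converges uniformly to $z$. Finally, $u_n=\pi z_n+\zeta_n$ solves the original equation with the $E$-valued control $\eta+D_t\zeta_n-\Delta\zeta_n$, and has the same initial and final states as $z_n$.
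\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:relax}]
\emph{Step 1.} Let $z_0=z(0)$. Choose a globally Lipschitz map $\tilde N$ that coincides with $N$ on a ball containing the $1$-neighbourhood of $\pi z(J_T)$. Let $\Phi_t$ be the flow of \eqref{eqN} with $\tilde N$ in place of $N$. Then $z(t)=\Phi_tz_0$, and $\Phi_t$ has Lipschitz constant at most $e^{\Lambda t}$ for some $\Lambda>0$. Fix $\e>0$ with $\e Te^{\Lambda T}<1$. On the set of pairs $(t,a)$ with $t\in J_T$ and $a\in\RR_t(z_0)$, we write $(t,a)\preceq(t',a')$ if
$$
t\le t'\quad\text{and}\quad\|a'-\Phi_{t'-t}a\|_X\le\e(t'-t)e^{\Lambda(t'-t)}.
$$
By the triangle inequality and the Lipschitz bound for $\Phi_t$, this is a partial order.

\smallskip
\emph{Step 2.} Let us check that every non-empty chain has an upper bound. Let $t_*$ be the supremum of the times in the chain. If it is attained, the corresponding pair is an upper bound. Otherwise, take elements $(t_n,a_n)$ of the chain with $t_n\uparrow t_*$. For $j>n$, we have
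$$
\|a_j-\Phi_{t_j-t_n}a_n\|_X\le C(t_*-t_n),
$$
and $\Phi_{t_j-t_n}a_n$ converges as $j\to\infty$. Hence $\{a_j\}$ is a Cauchy sequence. Its limit $a_*$ belongs to $\RR_{t_*}(z_0)$ by Lemma~\ref{L:reach}(ii). Passing to the limit in the definition of the order, we see that $(t_*,a_*)$ is an upper bound.

\smallskip
\emph{Step 3.} By Zorn's lemma, there is a maximal element $(t,a)\succeq(0,z_0)$. It satisfies $\|a-z(t)\|_X\le\e Te^{\Lambda T}<1$, so $\tilde N(\pi a)=N(\pi a)\in\CC(\pi a)$. Choose $N_1$ of the form \eqref{finite} with $\|N_1(\pi a)-N(\pi a)\|_k<\e/2$, and let $\Psi_\delta$ be the corresponding local flow. The Duhamel formula gives
$$
\|\Psi_\delta a-\Phi_\delta a\|_X\le\delta\big(\e/2+o(1)\big)\quad\text{as }\delta\to0^+,
$$
and $\Psi_\delta a\in\RR_{t+\delta}(z_0)$ by Lemmas~\ref{L:conv} and~\ref{L:reach}(i). If $t<T$, this contradicts maximality. Hence $t=T$, and the distance from $z(T)$ to $\RR_T(z_0)$ is at most $\e Te^{\Lambda T}$. It remains to let $\e\to0$.
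\end{proof}

\section{Proof of Theorem~\ref{T:sat}}\label{S:sat}

In this section, $\KK$ is a generator, and $w\in H^k$ and $\varphi\in H^{-k}$ with $\varphi\perp E$ are fixed. For $g\in C^\infty(\R)$, put
$$
G(g):=\sup_{\zeta\in E}\lag\varphi,g(w+\zeta)\rag .
$$
Adding an affine function $a+by$ to $g$ changes $G(g)$ by $b\lag\varphi,w\rag$. By \eqref{moser}, if $g_n\to g$ in $C^\infty_{\rm loc}(\R)$ and $w_n\to w_\infty$ in $H^k$, then $g_n(w_n)\to g(w_\infty)$ in $H^k$. If $g$ has polynomial growth and $\theta$ is a kernel, then
\begin{equation}\label{avg}
G(g*\theta)\le G(g).
\end{equation}
For compactly supported $\theta$, this holds because $E$ contains the constants. The general case follows by truncating $\theta$.

\subsection{Two uniqueness results}

\begin{lemma}\label{L:uniq}
Let $h\in C^\infty(\R)$ be such that $\lag\varphi,h(\zeta)\rag\le0$ for all $\zeta\in E$. If $h^{(j)}\not\equiv0$, then $\varphi\perp E(\KK_j)$. In particular, if $h$ is not a polynomial, then $\varphi=0$.
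\end{lemma}
\begin{proof}
The function $a\mapsto\lag\varphi,h(\zeta(\cdot+a))\rag$ on $\T^d$ is continuous and non-positive. Its mean value is a multiple of $\lag\varphi,1\rag=0$. Therefore $\lag\varphi,h(\zeta)\rag=0$ for all $\zeta\in E$. Replace $\zeta$ by $c+t\zeta$, where $h^{(j)}(c)\ne0$, and differentiate $j$ times at $t=0$. We get $\lag\varphi,\zeta^j\rag=0$.
\end{proof}

When $w$ is present, translations are no longer available. For flat functions, we have the following substitute.

\begin{proposition}\label{P:flat}
If $h$ is flat and non-constant and $G(h)\le0$, then $\varphi=0$.
\end{proposition}
\begin{proof}
Let $\omega=\limsup_{\tau\to\infty}\sqrt\tau\,\|(P_\tau h)'\|_{L^\infty}$, which is finite by \eqref{flat}.

\smallskip
\emph{Step 1: the case $\omega>0$.} Choose $\tau_n\to\infty$ and $y_n\in\R$ such that $\sqrt{\tau_n}\,|(P_{\tau_n}h)'(y_n)|\to\omega$, and set
$$
h_n(y)=(P_{\tau_n/2}h)(y_n+\sqrt{\tau_n}\,y)-(P_{\tau_n/2}h)(y_n).
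$$
These functions vanish at zero and satisfy \eqref{flat} uniformly in $n$. A subsequence converges in $C^\infty_{\rm loc}$ to a flat function $h_\infty$ with $|(P_{1/2}h_\infty)'(0)|=\omega$. Thus $h_\infty$ is not a polynomial. By \eqref{avg}, we have $\lag\varphi,h_n(\zeta+w/\sqrt{\tau_n})\rag\le0$ for $\zeta\in E$. Hence $\lag\varphi,h_\infty(\zeta)\rag\le0$, and $\varphi=0$ by Lemma~\ref{L:uniq}.

\smallskip
\emph{Step 2: the case $\omega=0$.} Fix $\zeta\in E$ and put $\Gamma(c)=\lag\varphi,h(w+\zeta+c)\rag$. This is a bounded, continuous, non-positive function of $c\in\R$. All derivatives of $P_\tau h$ of order at least one are $o(\tau^{-1/2})$, uniformly on $\R$. Hence, by \eqref{moser},
$$
\int_\R\Gamma(c)e^{-c^2/4\tau}\dd c=\sqrt{4\pi\tau}\,\big\lag\varphi,(P_\tau h)(w+\zeta)-(P_\tau h)(0)\big\rag\to0
$$
as $\tau\to\infty$. By monotone convergence, $\Gamma\equiv0$.

The function $\Gamma$ is the convolution of $h$ with a compactly supported distribution. Taking the Fourier transform, we get
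$$
\lag\varphi,e^{i\xi(w+\zeta)}\rag\,\hat h(\xi)=0
$$
in the sense of distributions. As $h$ is not a polynomial, the support of $\hat h$ contains a point $\xi\ne0$. At this point, $\lag\varphi,e^{i\xi(w+\zeta)}\rag=0$ for every $\zeta\in E$. Replacing $\zeta$ by $t\zeta$ and differentiating at $t=0$, we find that $\lag\varphi,e^{i\xi w}\zeta^j\rag=0$ for all $j$. Multiplication by $e^{i\xi w}$ is an isomorphism of the complexification of $H^k$, so $\varphi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sat}\textup{(b)}]
By Lemma~\ref{L:F}(i), $f_0$ has polynomial growth and $h=P_2f_0$ is flat. The function $h$ is non-constant, since $f_0$ is non-constant and $P_2$ is injective on tempered distributions. By \eqref{avg}, $G(h)\le0$, so Proposition~\ref{P:flat} applies.
\end{proof}

\subsection{Nonlinearities of polynomial growth}

\begin{proposition}\label{P:poly}
If $f$ satisfies \textup{(P)} and $G(f)<\infty$, then $\varphi\perp E(\KK_2)$.
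\end{proposition}
\begin{proof}
Let $g=f*\kappa$ and $M=G(f)$. By \eqref{avg}, $G(P_\tau g)\le M$ for all $\tau\ge0$.

\smallskip
\emph{Step 1: choice of points and scales.} The function $b(y,\tau)=(1+\tau)|(P_\tau g)''(y)|$ is unbounded on $\R\times[0,\infty)$, but does not exceed $C(1+|y|+\sqrt\tau)^p$ for some $p$. Therefore the numbers
$$
A_n=\sup_{y,\tau}\,b(y,\tau)\Big(1+\frac{|y|+\sqrt\tau}{n}\Big)^{-p}
$$
are finite and tend to infinity. Choose $(y_n,\tau_n)$ at which at least half of this supremum is attained, and set
$$
a_n=b(y_n,\tau_n),\qquad\Lambda_n=n+|y_n|+\sqrt{\tau_n}.
$$
Then $a_n\to\infty$ and $A_n\le2a_n(n/\Lambda_n)^p$. This gives the case $j=2$ of the estimate
\begin{equation}\label{der}
|\p^jP_\tau g(y)|\le\frac{C_ja_n}{(1+\tau)^{j/2}}\Big(1+\frac{|y|+\sqrt\tau}{\Lambda_n}\Big)^p,\qquad j\ge2,\ \tau\ge0,\ y\in\R,
\end{equation}
in which $C_j$ does not depend on $n$. For $j>2$ and $\tau\ge1$, the estimate follows from the identity $\p^jP_\tau g=(\p^{j-2}\gamma_{\tau/2})*(P_{\tau/2}g)''$. For $\tau\le1$, it follows from $\p^jP_\tau g=(\p^{j-2}\theta)*(P_\tau g)''$, where $\theta$ is a Schwartz function with $\hat\theta=1$ near the support of $\hat\kappa$.

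\smallskip
\emph{Step 2: the first derivative.} We claim that there is a sequence $\e_n\to0$ such that
\begin{equation}\label{slope}
|(P_\tau g)'(y_n)|\le a_n\big(\e_n+C(1+\tau)^{-1/2}\big)\quad\text{for }0\le\tau\le\Lambda_n^2 .
\end{equation}
Indeed, with $\sigma_n=\Lambda_n^2$, we have
\begin{align*}
(P_\tau g)'(y_n)=g'(0)&+\int_0^{\sigma_n}(P_\sigma g)'''(0)\dd\sigma+\int_0^{y_n}(P_{\sigma_n}g)''(y)\dd y\\
&-\int_\tau^{\sigma_n}(P_\sigma g)'''(y_n)\dd\sigma .
\end{align*}
In all three integrals, the weight in \eqref{der} is at most $3^p$. The first integrand, divided by $a_n$, is bounded by $C(1+\sigma)^{-3/2}$ and tends to zero for each $\sigma$. So the first integral is $o(a_n)$ by dominated convergence. The second integral is $O(a_n/\Lambda_n)$, and the third is $O(a_n(1+\tau)^{-1/2})$. This proves \eqref{slope}.

Passing to a subsequence, we may assume that $\tau_n$ has a limit in $[0,\infty]$.

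\smallskip
\emph{Step 3: the case $\tau_n\to\infty$.} Let $r_n=\sqrt{\tau_n}$, $g_n=P_{\tau_n/2}g$, and $\beta_n=g_n'(y_n)$. By \eqref{slope}, $\beta_n=o(a_n)$. Define
$$
h_n(y)=a_n^{-1}\big(g_n(y_n+r_ny)-g_n(y_n)-\beta_nr_ny\big).
$$
Then $h_n(0)=h_n'(0)=0$, and \eqref{der} gives $|h_n^{(j)}(y)|\le C_j(1+|y|)^p$ for $j\ge2$. A subsequence converges in $C^\infty_{\rm loc}$ to a function $h$. Since $|(P_{1/2}h_n)''(0)|=\tau_n/(1+\tau_n)\to1$, we have $h''\not\equiv0$ by dominated convergence. Testing the inequality $G(g_n)\le M$ with $y_n+r_n\zeta\in E$, we obtain
$$
a_n\lag\varphi,h_n(\zeta+w/r_n)\rag+\beta_n\lag\varphi,w\rag\le M .
$$
Divide by $a_n$ and pass to the limit. We get $\lag\varphi,h(\zeta)\rag\le0$ for all $\zeta\in E$, and Lemma~\ref{L:uniq} shows that $\varphi\perp E(\KK_2)$.

\smallskip
\emph{Step 4: the case $\tau_n\to\tau_*<\infty$.} Now let $h_n(y)=a_n^{-1}(g(y_n+y)-g(y_n))$. By \eqref{der} and \eqref{slope}, a subsequence converges in $C^\infty_{\rm loc}$ to a function $h$, with polynomial bounds uniform in $n$. Since $|y_n|\le\Lambda_n$ and $\Lambda_n\to\infty$, the limit satisfies \eqref{flat} for $j\ge2$. Moreover, $(P_\tau h)'(0)\to0$ as $\tau\to\infty$ by \eqref{slope}. As in Lemma~\ref{L:slope}, this implies \eqref{flat} for $j=1$.

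Thus $h$ is flat. It is non-constant, because $|(P_{\tau_*}h)''(0)|=(1+\tau_*)^{-1}$. Finally, $G(h_n)\le M/a_n$, so $G(h)\le0$. By Proposition~\ref{P:flat}, $\varphi=0$.
\end{proof}

\subsection{Nonlinearities of exponential growth}

\begin{proposition}\label{P:exp}
If $f$ satisfies \textup{(F)}, $G(f)<\infty$, and $\varphi\ne0$, then $f$ has polynomial growth.
\end{proposition}
\begin{proof}
Replacing $f(y)$ by $f(-y)$ and $w$ by $-w$, we see that it suffices to consider $y\ge0$. We may also change the signs of both $f$ and $\varphi$, and add an affine function to $f$. So we can assume that $f\ge1$ and $f$ is non-decreasing on $[0,\infty)$. Let
$$
M=\max\{G(f),0\},\qquad\lambda=\limsup_{y\to+\infty}y^{-1}\log f(y)\in[0,\infty).
$$

\emph{Step 1.} There is $\zeta_0\in E$ such that $\lag\varphi,e^{\zeta_0+\lambda w}\rag>0$. Suppose the contrary. Since $\KK$ is a generator, the function $q(x)=\sum_{\ell\in\KK}\cos\lag\ell,x\rag$ attains its maximum only at $x=0$. Hence the functions $e^{nq}/\int e^{nq}$ form an approximate identity. We take $\zeta_0=nq(\cdot-a)$, integrate in $a$ against $e^{-\lambda w(a)}v(a)$, and let $n\to\infty$. This gives $\lag\varphi,v\rag\le0$ for every non-negative $v\in H^k$. As $\lag\varphi,1\rag=0$, it follows that $\varphi=0$, a contradiction.

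\smallskip
\emph{Step 2.} Let $\rho$ be a compactly supported kernel. For $R>0$, define
$$
K_R(y)=\lag\varphi,\rho(y-\zeta_0-w/R)\rag,\qquad\mu_R=\int_\R e^yK_R(y)\dd y .
$$
The number $\mu_R$ equals $\lag\varphi,e^{\zeta_0+w/R}\rag\int e^y\rho(y)\dd y$. Hence there are positive constants $\mu,B,C$ such that, whenever $1/R$ is sufficiently close to $\lambda$, we have $\mu_R\ge\mu$, $|K_R|\le C$, and $K_R$ is supported in $[-B,B]$. For any $c\in\R$,
$$
\int_\R f(R(c+y))K_R(y)\dd y=\int_\R\rho(y)\lag\varphi,f(w+R(\zeta_0+c+y))\rag\dd y\le M .
$$
Multiplying by $e^{-c}$ and integrating over $c\in[B,L]$, where $L\ge3B$, we get
$$
\int_0^{L+B}f(Rs)e^{-s}\Big(\int_{s-L}^{s-B}e^yK_R(y)\dd y\Big)\dd s\le M .
$$
The inner integral is bounded, and equals $\mu_R$ for $2B\le s\le L-B$. With $I(L)=\int_0^Lf(Rs)e^{-s}\dd s$, this gives
\begin{equation}\label{growth}
I(L-B)\le C_1\big(1+I(2B)\big)+C_1\big(I(L+B)-I(L-B)\big),
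\end{equation}
where $C_1$ does not depend on $R$ or $L$.

\smallskip
\emph{Step 3.} Suppose that $\lambda>0$, and take $R$ slightly larger than $1/\lambda$. Since $f$ is monotone, $I(L)\to\infty$ as $L\to\infty$. Also, $\limsup L^{-1}\log I(L)\le R\lambda-1$. By \eqref{growth}, for large $L$ we have $I(L+B)\ge(1+\frac1{2C_1})I(L-B)$. Hence
$$
R\lambda-1\ge\frac1{2B}\log\Big(1+\frac1{2C_1}\Big),
$$
which is false for $R$ close to $1/\lambda$.

Thus $\lambda=0$, so that \eqref{growth} holds for all large $R$, and $I(\infty)<\infty$. Letting $L\to\infty$ and using monotonicity, we obtain
$$
e^{-4B}f(4BR)\le I(\infty)\le C_1\big(1+f(2BR)\big).
$$
Therefore $f(2y)\le Cf(y)$ for large $y$, and $f$ has polynomial growth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sat}\textup{(a)}]
We may assume that $\varphi\ne0$. If (F) holds and $[f]=\infty$, then (P) holds as well, by Proposition~\ref{P:exp} and Lemma~\ref{L:F}(ii). It remains to apply Proposition~\ref{P:poly}.
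\end{proof}

\section{Obstructions and examples}\label{S:obs}

\subsection{Proof of Theorem~\ref{T:C}}

Let $\Pi$ be the orthogonal projection onto the complement of $E$. The main point is that large controls do not produce a large force on the uncontrolled modes.

\begin{lemma}\label{L:bound}
Let \textup{(F)} hold, $[f]<\infty$, and $f_0=f-my$. Then
$$
\|\Pi f_0(v+\zeta)\|_{-1}\le C\log(2+\|v\|_0)\quad\text{for all }v\in L^2,\ \zeta\in E .
$$
\end{lemma}
\begin{proof}
By Lemma~\ref{L:F}(i), we may replace $f_0$ by a flat function $g$. By \eqref{logmod} and the concavity of $\log^2(e+s)$ for $s\ge0$, we have $\|g(v+\zeta)-g(\zeta)\|_0\le C\log(2+\|v\|_0)$. It remains to bound $\|\Pi g(\zeta)\|_{-1}$ uniformly in $\zeta\in E$.

Let $R=\|\nabla\zeta\|_{L^\infty}$. If $R\le1$, then $g(\zeta)$ is at a bounded distance from a constant, and there is nothing to prove. If $R>1$, we write
$$
g(\zeta)=(P_{R^2}g)(\zeta)-\int_0^{R^2}(P_\tau g)''(\zeta)\dd\tau .
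$$
By \eqref{flat}, the first term is at a bounded distance from a constant. To estimate the integral, put $a=\nabla\zeta/R$. For $0<\delta\le1$, we have
$$
(P_\tau g)''(\zeta)=\frac{\delta^2}{\delta^2+|a|^2}\,(P_\tau g)''(\zeta)+\frac1R\,\frac{a}{\delta^2+|a|^2}\cdot\nabla\big[(P_\tau g)'(\zeta)\big].
$$
We use the Remez--Tur\'an inequality \cite{FM06} in the following form. There are $C>0$ and $\theta\in(0,1]$, depending only on $\KK$, such that for any $v\in E\setminus\{0\}$ the set $\{|v|\le\delta\|v\|_{L^\infty}\}$ has measure at most $C\delta^\theta$. Splitting $\T^d$ according to whether $|a|\le\sqrt\delta$, we see that the $L^2$-norm of $\delta^2/(\delta^2+|a|^2)$ is at most $C\delta^{\theta/4}$. The $C^1$-norm of $a/(\delta^2+|a|^2)$ is at most $C\delta^{-2}$. Therefore, with $\mu=\sqrt{1+\tau}/R\le\sqrt2$,
$$
\|(P_\tau g)''(\zeta)\|_{-1}\le\frac{C}{1+\tau}\big(\delta^{\theta/4}+\delta^{-2}\mu\big).
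$$
For $\delta=(\mu/2)^{1/4}$, the right-hand side is at most $C\mu^{\theta/16}/(1+\tau)$. Its integral over $[0,R^2]$ is bounded uniformly in $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:C}]
\emph{Step 1.} If $\KK$ is not a generator, there is a non-zero $a\in\T^d$ such that all elements of $E$ are invariant under translation by $a$. By uniqueness, so is any solution issued from zero. If $f$ is affine, any solution issued from zero takes values in $E$. In both cases, $\RR(0)\ne X$.

\smallskip
\emph{Step 2.} Let (F) hold and $[f]<\infty$. For any solution $u$, the function $v=\Pi u$ satisfies
\begin{equation}\label{veq}
D_tv-\Delta v+mv=r,\qquad\|r\|_{-1}\le C\log(2+\|v\|_0),
\end{equation}
by Lemma~\ref{L:bound}. The standard estimates in $L^2$ for the heat equation and in $L^2\times H^{-1}$ for the wave equation give
\begin{equation}\label{vbound}
\|v(t)\|_0\le Ce^{Ct}(1+\|z_0\|_X),
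\end{equation}
where $C$ does not depend on the control. This proves (i). Under the hypothesis of (iii), the energy estimate becomes
$$
\frac{\mathrm d}{\mathrm dt}\|v\|_0^2+c\|v\|_0^2\le C\log^2(2+\|v\|_0),\qquad c>0 .
$$
So $\|v(t)\|_0$ is bounded uniformly in time and in the control, which proves (iii).

\smallskip
\emph{Step 3.} Let $\ell$ be as in (ii) and $\psi=\cos\lag\ell,x\rag$. For \eqref{heat}, put $\mu=-m-|\ell|^2$, $Q=\lag v,\psi\rag$, and $z_0=M\psi$. For \eqref{wave}, put $\mu=(-m-|\ell|^2)^{1/2}$, $Q=\lag\p_tv+\mu v,\psi\rag$, and $z_0=(M\psi,0)$. In both cases, $Q(0)=cM$ with $c>0$, and \eqref{veq} and \eqref{vbound} give
$$
|\dot Q-\mu Q|\le C\big(1+t+\log(2+M)\big).
$$
Hence $e^{-\mu t}Q(t)\ge cM-C(1+\log(2+M))\ge1$ for all $t\ge0$, provided that $M$ is large. Thus $0\notin\RR(z_0)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:supp}]
The equation is globally well posed in $Y$. Its solution depends continuously on $W\in C(J_T,E)$, and is Lipschitz in the initial state with a constant independent of $W$. Hence the support of its law at time $T$ is the closure in $Y$ of the set of states reachable with smooth controls. Sufficiency follows from Theorem~\ref{T:A} and the density of $X$ in $Y$. For necessity, take $z_0=0$ and note that Step~1 above and estimate \eqref{vbound} remain valid for solutions in $Y$.
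\end{proof}

\subsection{Examples}\label{S:ex}

Let $\KK$ be a generator.

\smallskip
\emph{Powers and exponentials.} The functions $\pm e^y$, $\pm\sinh y$, and $\pm(1+y^2)^{\alpha/2}$ with $\alpha>0$ satisfy (F) and are not of the form \eqref{log}. By Theorem~\ref{T:A}, both equations are approximately controllable in any time. Condition (P) holds for $y\sin y$, and for every smooth $f$ of the form $cy^p+o(|y|^p)$ with $c\ne0$ and an integer $p\ge2$. In the latter case, no assumption on the derivatives of the remainder is needed.

\smallskip
\emph{The logarithmic threshold.} Let $f$ be even and $|f'(y)|\le C(1+|y|)^{-1}$. Then
$$
(P_\tau f)''(y)=\int_0^\infty f'(s)\big(\gamma_\tau'(y-s)-\gamma_\tau'(y+s)\big)\dd s .
$$
The difference in the integrand is $O(s\tau^{-3/2})$, so the region $s\le\sqrt\tau$ contributes $O(\tau^{-1})$. The region $s\ge\sqrt\tau$ contributes at most $C\tau^{-1/2}\|\gamma_\tau'\|_{L^1}=O(\tau^{-1})$. Thus $[f]<\infty$. Combining this with \eqref{log}, we see that for $f(y)=\log^\alpha(2+y^2)$ controllability at time $T$ holds if and only if $\alpha>1$.

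At the threshold, growth alone does not decide. For $f(y)=\operatorname{arsinh}y$, the slope could only be $0$, whereas $(P_\tau f)'(0)\ge c\tau^{-1/2}\log\tau$ for large $\tau$. By Lemma~\ref{L:slope}, $[f]=\infty$, so both equations are controllable in any time.

\smallskip
\emph{The sine-Gordon equation.} If $f(y)=my+b(y)$, where $m\ge0$ and $b$ is smooth, bounded, Lipschitz, and non-constant, then Theorem~\ref{T:B} applies. In particular, the equation $\p_t^2u-\Delta u+\sin u=\eta$ on $\T^d$ is approximately controllable in large time by a force in the span of $1,\cos x_i,\sin x_i$, $1\le i\le d$. By Theorem~\ref{T:C}(i), the time cannot be chosen independently of the data, whatever finite set of modes is used.

\begin{thebibliography}{99}

\bibitem{AS05} A.~Agrachev and A.~Sarychev, Navier--Stokes equations: controllability by means of low modes forcing, \emph{J. Math. Fluid Mech.} \textbf{7} (2005), 108--152.

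\bibitem{AS06} A.~Agrachev and A.~Sarychev, Controllability of 2D Euler and Navier--Stokes equations by degenerate forcing, \emph{Comm. Math. Phys.} \textbf{265} (2006), 673--697.

\bibitem{BB76} H.~Brezis and F.~Browder, A general principle on ordered sets in nonlinear functional analysis, \emph{Adv. Math.} \textbf{21} (1976), 355--364.

\bibitem{BDP} R.~Buffe, A.~Duca, and H.~Parada, Saturation on compact manifolds via Stone--Weierstrass type theorem, and forced nonlinear PDEs, arXiv:2610.29914 (2026).

\bibitem{Cy89} G.~Cybenko, Approximation by superpositions of a sigmoidal function, \emph{Math. Control Signals Systems} \textbf{2} (1989), 303--314.

\bibitem{Ed68} M.~Edelstein, On nearest points of sets in uniformly convex Banach spaces, \emph{J. London Math. Soc.} \textbf{43} (1968), 375--377.

\bibitem{FPZ} C.~Fabre, J.-P.~Puel, and E.~Zuazua, Approximate controllability of the semilinear heat equation, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{125} (1995), 31--61.

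\bibitem{FZ} E.~Fern\'andez-Cara and E.~Zuazua, Null and approximate controllability for weakly blowing up semilinear heat equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{17} (2000), 583--616.

\bibitem{FM06} N.~Fontes-Merz, A multidimensional version of Tur\'an's lemma, \emph{J. Approx. Theory} \textbf{140} (2006), 27--30.

\bibitem{GHM} N.~Glatt-Holtz, D.~Herzog, and J.~Mattingly, Scaling and saturation in infinite-dimensional control problems with applications to stochastic partial differential equations, \emph{Ann. PDE} \textbf{4} (2018), article 16.

\bibitem{LLPS} M.~Leshno, V.~Lin, A.~Pinkus, and S.~Schocken, Multilayer feedforward networks with a nonpolynomial activation function can approximate any function, \emph{Neural Networks} \textbf{6} (1993), 861--867.

\bibitem{Lo74} C.~Lobry, Controllability of nonlinear systems on compact manifolds, \emph{SIAM J. Control} \textbf{12} (1974), 1--4.

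\bibitem{Ma73} R.~H.~Martin, Differential equations on closed subsets of a Banach space, \emph{Trans. Amer. Math. Soc.} \textbf{179} (1973), 399--414.

\bibitem{Ne21} V.~Nersesyan, Approximate controllability of nonlinear parabolic PDEs in arbitrary space dimension, \emph{Math. Control Relat. Fields} \textbf{11} (2021), 237--251.

\bibitem{Sa12} A.~Sarychev, Controllability of the cubic Schr\"odinger equation via a low-dimensional source term, \emph{Math. Control Relat. Fields} \textbf{2} (2012), 247--270.

\bibitem{Sh06} A.~Shirikyan, Approximate controllability of three-dimensional Navier--Stokes equations, \emph{Comm. Math. Phys.} \textbf{266} (2006), 123--151.

\bibitem{Ta} M.~E.~Taylor, \emph{Partial Differential Equations III}, Springer, New York, 1996.

\end{thebibliography}

\end{document}
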